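# PREDICTIVE OPTIMALITY OF THE MEDIAN PROBABILITY MODEL: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Barbieri and Berger showed that the median probability model is the best single normal linear model for prediction in orthogonal and in nested problems, with or without common nuisance parameters. We obtain all of these results from one observation. In each case, the cost of predicting with the wrong model is a sum of fixed penalties, one for each variable that is wrongly included or excluded. Each variable should therefore be decided by majority vote. We also show that this additivity is necessary if the median probability model is to be optimal for all model probabilities.

## 1. Introduction.

Suppose that data arise from the normal linear model

$$
\mathbf y=\mathbf X\boldsymbol\beta+\boldsymbol\varepsilon,\qquad \boldsymbol\varepsilon\sim\mathcal N_n(\mathbf 0,\sigma^2\mathbf I),
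$$

where $\mathbf X$ has linearly independent columns $\mathbf x_1,\ldots,\mathbf x_k$ and $\sigma^2$ may be unknown. An index $\mathbf l\in\{0,1\}^k$ specifies the submodel $M_{\mathbf l}$ in which $\beta_i=0$ whenever $l_i=0$. One member of a given class of submodels is to be chosen and used to predict $y^*=\mathbf x^*\boldsymbol\beta+\varepsilon^*$ under squared error loss. The row vector $\mathbf x^*$ of future covariates is drawn independently of everything else, with $\mathbf Q=\mathbf E[(\mathbf x^*)'\mathbf x^*]$.

DEFINITION 1. Let $p_i$ be the total posterior probability of the models containing variable $i$. The *median probability model* contains exactly those variables for which $p_i\ge 1/2$.

DEFINITION 2. A class is *nested* if, of any two of its models, one contains the other. It has *graphical model structure* if it consists of all models obeying a given list of rules of the form "variable $i$ requires variable $j$."

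Either kind of class contains its median probability model. If $i$ requires $j$, then $p_i\le p_j$, so the rule is obeyed. In a nested class, take the largest model which, together with the models above it, has probability at least $1/2$. Its variables have $p_i\ge1/2$, and all other variables have $p_i<1/2$.

Barbieri and Berger (2004), hereafter BB, proved optimality of the median probability model by minimizing the distance to the model averaged estimate. In the orthogonal case this is a short computation. For nested models they expand the square of a weighted sum of projection matrices and follow the signs of successive differences of the risk. Nuisance parameters call for a further calculation with partitioned matrices. Barbieri, Berger, George and Ročková (2021) extend the theory to other priors, and treat nested models by a triangular change of variables that leads back to the orthogonal theorem.

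The proof given here compares models two at a time, so that the model averaged estimate never appears. The correlated nested case then takes one application of Pythagoras' theorem. No products of projection matrices or changes of parameters are needed, nor is the orthogonal theorem. The saving is small for the orthogonal case taken alone. It lies mainly in the other cases, and in having one argument for all of them.

The ingredients are classical. In particular, majority vote is well known to be the Bayes rule under Hamming loss, which counts the variables classified incorrectly [cf. Carvalho and Lawrence (2008)]. That fact is usually cited alongside the theorem of BB as a separate property of the median probability model [see, e.g., Luo (2026)]. Our point is that, under the hypotheses of BB, squared prediction error *is* a weighted Hamming loss.

Section 2 sets out the loss and the conditions, and Section 3 contains the theorem and its proof. The remaining sections are not needed for that proof. Section 4 gives a converse, and Section 5 discusses an auxiliary formula of BB.

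## 2. Preliminaries.

### 2.1. *Predictive expected loss.*

All expectations are conditional on $\mathbf y$. As in BB, the posterior model probabilities may be specified separately from the posterior distributions within models. Let $\mathbf L$ be the random index of the true model, so that $p_i=P(L_i=1)$. Let $\boldsymbol\theta_{\mathbf l}\in\mathbb R^k$ be the posterior mean of $\boldsymbol\beta$ under $M_{\mathbf l}$, with zeros in the excluded coordinates. Model $M_{\mathbf l}$ predicts $\mathbf x^*\boldsymbol\theta_{\mathbf l}$, and the mean squared difference between the predictions of two models is

$$
d(\mathbf l,\mathbf m)=(\boldsymbol\theta_{\mathbf l}-\boldsymbol\theta_{\mathbf m})'\mathbf Q(\boldsymbol\theta_{\mathbf l}-\boldsymbol\theta_{\mathbf m}).
$$

Given $\mathbf L$ and $\mathbf x^*$, the mean of $y^*$ is $\mathbf x^*\boldsymbol\theta_{\mathbf L}$. Since mean squared error is variance plus squared bias, the expected loss of $M_{\mathbf l}$ is

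$$
\rho(\mathbf l)\equiv\mathbf E(\mathbf x^*\boldsymbol\theta_{\mathbf l}-y^*)^2=C+\mathbf E\,d(\mathbf l,\mathbf L),\tag{1}
$$

where $C=\mathbf E\operatorname{Var}(y^*\mid\mathbf L,\mathbf x^*)$ is the same for all $\mathbf l$. (Should $C$ be infinite, models are compared with $C$ omitted.)

### 2.2. *Conditions.*

The orthogonal case uses the following assumption.

CONDITION 1. $\mathbf Q=\operatorname{diag}(q_1,\ldots,q_k)$, and $\boldsymbol\theta_{\mathbf l}=(l_1\tilde\beta_1,\ldots,l_k\tilde\beta_k)'$ for numbers $\tilde\beta_i$ that do not depend on $\mathbf l$.

For the other cases, suppose that the first $k_1\ge0$ variables are common to all models. Let $\mathbf N$ be the orthogonal projection onto the orthogonal complement of their columns, so that $\mathbf N=\mathbf I$ when $k_1=0$. For $i>k_1$ put $\mathbf z_i=\mathbf N\mathbf x_i$, the usual adjusted covariate [cf. Frisch and Waugh (1933)]. Let $\mathbf Z_{\mathbf l}$ be the matrix of those $\mathbf z_i$ with $l_i=1$, and let $\mathbf f_{\mathbf l}$ be the orthogonal projection of $\mathbf y$ onto their span.

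CONDITION 2.

(i) $\mathbf Q=\gamma\mathbf X'\mathbf X$, where $\gamma>0$.

(ii) Under each $M_{\mathbf l}$, the noncommon coefficients have posterior mean $b(\mathbf Z_{\mathbf l}'\mathbf Z_{\mathbf l})^{-1}\mathbf Z_{\mathbf l}'\mathbf y$, with the same $b>0$.

(iii) Under each $M_{\mathbf l}$, the prior density is constant in the common coefficients.

When $k_1=0$, part (iii) is vacuous and part (ii) says that the posterior means are $b$ times the least squares estimates.

## 3. Basic result and an example.

### 3.1. *Optimality of the median probability model.*

THEOREM 1. *Assume one of the following:*

(a) *(Orthogonal case.) Condition 1 holds.*

(b) *(Semi-orthogonal case.) Condition 2 holds and the $\mathbf z_i$ are mutually orthogonal.*

(c) *(Nested case.) Condition 2 holds and the class is nested.*

*Then the median probability model minimizes the expected loss whenever it belongs to the class, and in particular whenever the class is nested or has graphical model structure.*

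PROOF. It suffices to find weights $w_i\ge0$ such that, for any two models in the class,

$$
d(\mathbf l,\mathbf m)=\sum_i w_i\,|l_i-m_i|.\tag{2}
$$

For then (1) becomes

$$
\rho(\mathbf l)=C+\sum_i w_i\,P(L_i\ne l_i)=C+\sum_i w_i\,|l_i-p_i|,\tag{3}
$$

and the median probability model minimizes every term.

In case (a), (2) holds with $w_i=q_i\tilde\beta_i^2$.

Now assume Condition 2. Given the other parameters, the constant prior centers the posterior of the common coefficients at their least squares values. The mean residual $\mathbf y-\mathbf X\boldsymbol\theta_{\mathbf l}$ is therefore orthogonal to the common columns. Also, (ii) gives $\mathbf N\mathbf X\boldsymbol\theta_{\mathbf l}=b\mathbf f_{\mathbf l}$. Hence $\mathbf X\boldsymbol\theta_{\mathbf l}=(\mathbf I-\mathbf N)\mathbf y+b\mathbf f_{\mathbf l}$, and (i) yields

$$
d(\mathbf l,\mathbf m)=\gamma b^2\|\mathbf f_{\mathbf l}-\mathbf f_{\mathbf m}\|^2.\tag{4}
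$$

In case (b), $\mathbf f_{\mathbf l}$ is the sum of the projections of $\mathbf y$ onto the included $\mathbf z_i$. These are orthogonal, so (2) holds with $w_i=\gamma b^2(\mathbf z_i'\mathbf y)^2/\|\mathbf z_i\|^2$ for $i>k_1$ and $w_i=0$ otherwise.

In case (c), suppose that $M_{\mathbf l}$ contains $M_{\mathbf m}$. Both $\mathbf y-\mathbf f_{\mathbf m}$ and $\mathbf y-\mathbf f_{\mathbf l}$ are orthogonal to $\mathbf f_{\mathbf m}$, and hence so is their difference. By Pythagoras' theorem,

$$
\|\mathbf f_{\mathbf l}-\mathbf f_{\mathbf m}\|^2=\|\mathbf f_{\mathbf l}\|^2-\|\mathbf f_{\mathbf m}\|^2.\tag{5}
$$

At each step up the nested sequence, share the increase in $\gamma b^2\|\mathbf f\|^2$ equally among the variables entering at that step, and give all remaining variables weight zero. The sum in (2) then telescopes to $\gamma b^2$ times (5), as required. □

Case (a) is Theorem 1 of BB, and case (c) with $k_1=0$ is their Theorem 2. With $k_1$ arbitrary, cases (b) and (c) are their Corollaries 3 and 4. By (3), a variable with $p_i=1/2$ may be included or excluded at no cost. This covers the alternative rule that BB give for nested models, which takes the first model at which the cumulative probability reaches $1/2$ and so retains the variables with $p_i>1/2$.

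### 3.2. *The weights for nested models.*

Writing $\mathrm{RSS}_{\mathbf l}=\|\mathbf N\mathbf y\|^2-\|\mathbf f_{\mathbf l}\|^2$ for the residual sum of squares, (1), (4) and (5) read

$$
\rho(\mathbf l)=C+\gamma b^2\,\mathbf E\,|\mathrm{RSS}_{\mathbf l}-\mathrm{RSS}_{\mathbf L}|.
$$

Thus squared error in prediction is absolute error in the residual sum of squares. This explains why a problem with quadratic loss is solved by a median.

EXAMPLE 1. For Hald's data, BB consider four nested models with $\gamma=b=1$. The residual sums of squares are 883.867, 74.762, 50.836 and 47.864, so the three entering variables have weights 809.105, 23.926 and 2.972. The first row of Table 7 in BB gives them inclusion probabilities 0.9998, 0.6602 and 0.1562. By (3), adding variable $i$ changes the loss by $w_i(1-2p_i)$. The three changes are $-808.8$, $-7.7$ and $+2.0$, in agreement with the losses in that table.

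## 4. A geometric converse.

In Section 5 of BB, three models in two covariates are drawn as a triangle, and the median probability model is seen to be always optimal only when the triangle has a suitable right angle. Identity (2) is the general form of that requirement.

THEOREM 2. *Fix $\mathbf Q$ and arbitrary posterior means $\boldsymbol\theta_{\mathbf l}$ for a class that is nested or has graphical model structure. The median probability model is optimal for every assignment of posterior model probabilities if and only if (2) holds for some weights $w_i\ge0$.*

PROOF. Sufficiency is (3). For necessity, say that $\mathbf m$ is *between* $\mathbf l$ and $\mathbf r$ if $m_i\in\{l_i,r_i\}$ for all $i$. Take three such models and $0<\epsilon<1$. If $\mathbf l$ and $\mathbf r$ have probabilities $(1+\epsilon)/2$ and $(1-\epsilon)/2$, the median is $\mathbf l$, so $\rho(\mathbf l)\le\rho(\mathbf m)$. If each has probability $(1-\epsilon)/2$ and $\mathbf m$ has probability $\epsilon$, the median is $\mathbf m$, and the inequality is reversed. Letting $\epsilon\to0$ in both gives

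$$
d(\mathbf l,\mathbf r)=d(\mathbf l,\mathbf m)+d(\mathbf m,\mathbf r).\tag{6}
$$

The class is closed under intersection $\wedge$ and union $\vee$. Choose a maximal chain $\mathbf c_0<\cdots<\mathbf c_s$ from its smallest model to its largest, and put $t(\mathbf l)=d(\mathbf c_0,\mathbf l)$. By (6), $d(\mathbf l,\mathbf r)=t(\mathbf r)-t(\mathbf l)$ when $\mathbf l\le\mathbf r$. For any pair, both $\mathbf l\wedge\mathbf r$ and $\mathbf l\vee\mathbf r$ are between $\mathbf l$ and $\mathbf r$, so

$$
d(\mathbf l,\mathbf r)=t(\mathbf l)+t(\mathbf r)-2t(\mathbf l\wedge\mathbf r)=2t(\mathbf l\vee\mathbf r)-t(\mathbf l)-t(\mathbf r).\tag{7}
$$

Applied to $\mathbf l\wedge\mathbf c_j$ and $\mathbf c_{j-1}$, the second equality gives

$$
t(\mathbf l\wedge\mathbf c_j)-t(\mathbf l\wedge\mathbf c_{j-1})=t\big((\mathbf l\wedge\mathbf c_j)\vee\mathbf c_{j-1}\big)-t(\mathbf c_{j-1}).\tag{8}
$$

By maximality, $(\mathbf l\wedge\mathbf c_j)\vee\mathbf c_{j-1}$ is $\mathbf c_j$ or $\mathbf c_{j-1}$. Correspondingly, $\mathbf l$ contains all or none of the variables entering at step $j$. Share $t(\mathbf c_j)-t(\mathbf c_{j-1})\ge0$ equally among these variables, and give weight zero to variables that enter at no step. Summing (8) over $j$ shows that $t(\mathbf l)=\sum_iw_il_i$, and the first equality in (7) becomes (2). □

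## 5. Concluding comments.

BB reach cases (b) and (c) through their Theorem 3. In our notation, it asserts that under Condition 2 alone the best model minimizes

$$
\|\mathbf f_{\mathbf l}\|^2-2\,\mathbf E\|\mathbf f_{\mathbf l\wedge\mathbf L}\|^2.\tag{9}
$$

In cases (b) and (c) this follows from (3). There $\gamma b^2\|\mathbf f_{\mathbf l}\|^2$ equals $\sum_iw_il_i$ plus a constant, so both $\rho(\mathbf l)$ and $\gamma b^2$ times (9) equal $\sum_iw_il_i(1-2p_i)$ plus a constant.

Without some such restriction the assertion is false, because the product of two projections need not be the projection onto the shared variables. Take the common column $(0,0,1,0)'$, optional columns $(2,1,0,0)'$ and $(2,-1,0,0)'$, data $\mathbf y=(5,0,0,1)'$, and $\gamma=b=1$. Index the models by the optional variables and assign the probabilities below.

| Model | Probability | $\mathbf f_{\mathbf l}'$ | $\rho(\mathbf l)-C$ | Criterion (9) |
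|---|---|---|---|---|
| $M_{00}$ | 0 | $(0,0,0,0)$ | 20 | 0 |
| $M_{10}$ | 0.8 | $(4,2,0,0)$ | 3.2 | $-12$ |
| $M_{01}$ | 0.2 | $(4,-2,0,0)$ | 12.8 | 12 |
| $M_{11}$ | 0 | $(5,0,0,0)$ | 5 | $-15$ |

The best model is $M_{10}$, whereas (9) selects $M_{11}$. The same is true if the zero probabilities are made small and positive. The formula valid for every class under Condition 2 is $\rho(\mathbf l)=C+\gamma b^2\,\mathbf E\|\mathbf f_{\mathbf l}-\mathbf f_{\mathbf L}\|^2$, by (1) and (4). As Theorem 1 shows, none of the conclusions of BB about the median probability model is affected.
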